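\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{rmk}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lm}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of convergence for nearest-neighbour estimation of Shapley effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Shapley effects share the variance of the output of a model among its inputs. Broto, Bachoc and Depecker estimate them from an i.i.d. sample by nearest neighbours, and their main result is the consistency and the rate of convergence of the underlying estimators. We derive both from one elementary inequality. Under the original assumptions, we obtain a better rate. The consistency statement turns out to be false in some infinite-dimensional spaces. We give a counterexample, and we prove the statement for exactly those input distributions for which it is true, which include all those with real-valued and categorical inputs.
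\end{abstract}

\section{Introduction}

Global sensitivity analysis measures how much each random input of a model contributes to the variability of the output. The Shapley effects, introduced by Owen in \cite{Owen}, do so even when the inputs are dependent. They are linear combinations of quantities called conditional elements, which the algorithm of Song et al.\ \cite{SNS} estimates by simulating from the conditional distributions of the inputs.

In \cite{BBD}, Broto, Bachoc and Depecker replace these simulations by nearest neighbours in an i.i.d. sample. Their main result, spread over their Theorems 1 to 4, is the consistency and the rate of convergence of four estimators of the conditional elements. Its proof goes through eighteen lemmas and five propositions. The longest part bounds the covariance of two summands through the joint distribution of the numbers of observations in two balls.

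Related statistics have been studied for the residual variance \cite{DGLW} and for measuring dependence \cite{AC}. The analysis of \cite{AC}, like the metric-space analysis of \cite{CHC}, rests on a bound on the degrees of the nearest-neighbour graph. For a nearest-neighbour estimator of Sobol indices in $\R^d$, the rate $N^{-1/2}+N^{-1/d}$ is obtained in \cite{CNB} up to logarithmic factors. The closest argument to ours is that of H\"ormann and Strenger \cite{HS}. They prove the consistency of the coefficient of \cite{AC} in separable metric spaces, without ties and under a continuity assumption, by showing that two summands are asymptotically independent.

In this article, we condition on the positions of the observations and compare each summand with a function of a single observation. These functions are i.i.d., and the comparison errors can be added by the triangle inequality, whatever their dependence. All we then need to know about two neighbourhoods is the probability that they meet. This gives one inequality (Lemma \ref{lm_main}), which covers the four estimators and allows ties. Consistency follows by dominated convergence, and the rate by comparing volumes. These steps use no degree bound, concentration inequality or binomial estimate.

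The rates of \cite{BBD} are recovered in full, with better exponents. The consistency statements (Theorems 1 and 3 of \cite{BBD}) cannot be recovered as printed, because they are false in some Polish spaces. We prove them under a condition on the input distribution which is necessary and sufficient, and which always holds for real-valued and categorical inputs. We also prove them in every Polish space under two continuity properties that the original proof uses implicitly.

Several ingredients are known, and we reprove those we use. Conditioning on the design is standard in non-parametric regression. The conditional independence of disjoint neighbourhoods, and the deletion of one observation to gain independence, are in \cite{BBD}. Our treatment of a neighbour shared by two distinct points is that of \cite[Lemma 3]{HS}. The convergence of nearest neighbours goes back to \cite{CH}, and for the volume argument see \cite{LLC,BD}. To check our condition in finite dimension we use the cones of Stone \cite{Stone}, as in \cite{AC}. The counterexample is built on a space of Preiss \cite{Preiss}, whose consequences for classification are studied in \cite{CG,KSW}.

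Section \ref{sec_def} recalls the definitions. Section \ref{sec_results} presents the estimators and states the results, and Section \ref{sec_conclusion} concludes. The two theorems are proved in Appendix \ref{app_main} and the remaining statements in Appendix \ref{app_other}. Results of \cite{BBD} are numbered as in its arXiv version.

\section{The Shapley effects and the conditional elements}\label{sec_def}

The input $\bX=(X_1,\dots,X_p)$ takes its values in $\cX=\cX_1\times\dots\times\cX_p$, and the output is $Y=f(\bX)$ for a real Borel function $f$. Let $[1:p]=\{1,\dots,p\}$. For $u\subset[1:p]$, let $-u$ be its complement, $\bX_u=(X_i)_{i\in u}$ and $\cX_u=\prod_{i\in u}\cX_i$. The conditional elements $(W_u)_u$ are one of the two families
\[
V_u:=\V(\E(Y|\bX_u)),\qquad E_u:=\E(\V(Y|\bX_{-u})).
\]
Both give the same Shapley effects \cite{SNS}, namely
\begin{equation}\label{eq_shapley}
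\eta_i:=\frac{1}{p\V(Y)}\sum_{u\subset-\{i\}}\binom{p-1}{|u|}^{-1}(W_{u\cup\{i\}}-W_u).
\end{equation}
Following \cite{BBD}, we regard $\E(Y)$ and $\V(Y)$ as known. Since $W_\emptyset=0$ and $W_{[1:p]}=\V(Y)$, only the subsets $\emptyset\varsubsetneq u\varsubsetneq[1:p]$ require estimation.

\section{Estimation from an i.i.d. sample}\label{sec_results}

Fix such a subset $u$. The conditioning variables are indexed by $v:=-u$ when $W_u=E_u$ and by $v:=u$ when $W_u=V_u$. We put $Z:=\bX_v$ and $T:=\bX_{-v}$, and we write the points of $\cX$ as $(z,t)$. The data are $N$ independent copies $(Z_n,T_n)_{n\in[1:N]}$ of $(Z,T)$.

\begin{assumption}\label{as_density}
Each $(\cX_i,d_i)$ is a Polish space, and $\bX$ admits a density $f_\bX$ relative to a product $\mu=\bigotimes_i\mu_i$ of finite measures.
\end{assumption}

Assumption 5 of \cite{BBD} further requires $f_\bX$ to be bounded and $\PP_\bX$-a.e. continuous. We write $\mathrm{d}t$ for integration against $\bigotimes_{i\notin v}\mu_i$, and $f_Z(z):=\int f_\bX(z,t)\,\mathrm{d}t$ for the density of $Z$. The distance on $\cX_v$ is $d=\max_{i\in v}d_i$; for real inputs, any norm may be used instead.

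\subsection{The four estimators}

Fix an integer $N_I\geq2$ and let $N\geq N_I$. For $l\in[1:N]$, let $k(l,1),\dots,k(l,N_I)$ be the distinct indices of the $N_I$ points of $(Z_n)_n$ closest to $Z_l$, by increasing distance. The index $l$ is itself a candidate, so that $Z_{k(l,1)}=Z_l$. Ties are always resolved as in Assumption 7 of \cite{BBD}: given $(Z_n)_n$, each $k(l,i)$ is uniform on the indices at the $i$-th smallest distance (counted with multiplicity), and the $N$ vectors $(k(l,i))_{i\leq N_I}$ are independent of each other and of $(T_n)_n$.

The outputs attached to the observation $l$ come in two versions,
\[
Y_{l,i}:=f(Z_l,T_{k(l,i)})\quad\text{(``mix'')},\qquad
Y_{l,i}:=f(Z_{k(l,i)},T_{k(l,i)})\quad\text{(``knn'')}.
\]
They are combined by one of the two functions
\[
\phi(y):=\frac{1}{N_I-1}\sum_{i=1}^{N_I}(y_i-\bar y)^2,\qquad
\phi(y):=y_1y_2-\E(Y)^2,
\]
where $\bar y$ is the mean of the $y_i$. The first one gives the double Monte-Carlo estimator of $E_u$. The second one, with $N_I=2$, gives the Pick-and-Freeze estimator of $V_u$. In the four cases, the estimator is
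\begin{equation}\label{eq_estimator}
\widehat W_u:=\frac{1}{N_u}\sum_{j=1}^{N_u}\Phi_{s(j)},\qquad \Phi_l:=\phi(Y_{l,1},\dots,Y_{l,N_I}),
\end{equation}
where $s(1),\dots,s(N_u)$ are drawn uniformly from $[1:N]$, with or without replacement, independently of everything else.

\subsection{Consistency}

Either of the next two assumptions is sufficient for consistency.

\begin{assumption}\label{as_neighbour}
For every Borel set $A\subset\cX_v$ and every $i\leq N_I$,
\[
\PP(Z_1\in A,\ Z_{k(1,i)}\notin A)\underset{N\to+\infty}{\longrightarrow}0.
\]
\end{assumption}

\begin{assumption}\label{as_continuous}
The density $f_\bX$ is $\PP_\bX$-a.e. continuous and $f_Z$ is $\PP_Z$-a.e. continuous. For the ``knn'' version only, $f$ is $\PP_\bX$-a.e. continuous.
\end{assumption}

By Fubini's theorem and dominated convergence, the two conditions on the densities hold when $f_\bX$ is bounded and $\mu$-a.e. continuous.

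\begin{theorem}\label{th_consistency}
Let Assumption \ref{as_density} hold, together with Assumption \ref{as_neighbour} or Assumption \ref{as_continuous}, and let $f$ be bounded. Then $\widehat W_u\to W_u$ in $L^2$, hence in probability, as $N$ and $N_u$ tend to $+\infty$.
\end{theorem}

Theorems 1 and 3 of \cite{BBD} assert the convergence in probability of both versions, for every bounded $f$, under their Assumption 5. By the next proposition, Theorem \ref{th_consistency} covers every input distribution for which this assertion is true, and it needs no additional hypothesis for real-valued and categorical inputs.

\begin{prop}\label{prop_exact}
Let Assumption \ref{as_density} hold.
\begin{enumerate}
\item If the ``knn'' version of either estimator converges in probability to $W_u$ for every bounded $f$, then Assumption \ref{as_neighbour} holds.
\item Assumption \ref{as_neighbour} holds if each $\cX_i$, $i\in v$, is a subset of a finite-dimensional normed space or a countable discrete space.
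\end{enumerate}
\end{prop}

In infinite dimension, the assertion can fail.

\begin{prop}\label{prop_counter}
Let $p=2$, $v=\{1\}$ and $\cX_2=\{-1,1\}$. There is a compact subset $\cX_1$ of $\ell^2$ carrying two models, both satisfying Assumption 5 of \cite{BBD} with $f$ bounded, such that:
\begin{enumerate}
\item in the first one, $f_\bX$ is constant and neither ``knn'' estimator is consistent;
\item in the second one, $f$ is Lipschitz and none of the four estimators is consistent.
\end{enumerate}
\end{prop}

\begin{rmk}
Thus neither the condition on $f$ nor the condition on $f_Z$ can be removed from Assumption \ref{as_continuous}. They correspond to two steps of \cite{BBD}. The proof of Proposition 9 there applies weak convergence to a bounded test function which may be discontinuous. The proof of Lemma 4 there deduces the continuity of $f_Z$ from dominated convergence, although $\PP_\bX$-a.e. continuity gives no information on the set where $f_\bX$ vanishes.
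\end{rmk}

\subsection{Rate of convergence}

\begin{assumption}\label{as_rate}
Each $\cX_i$ is a compact subset of $\R$, and $\bX$ admits a Lebesgue density $f_\bX$ which is a.e. bounded below on $\cX$ by a positive constant. The functions $f$ and $f_\bX$ are Lipschitz on $\cX$.
\end{assumption}

This is Assumption 6 of \cite{BBD}, with $f$ only Lipschitz instead of $\mathcal C^1$. From now on, $C$ denotes a finite constant, which may change from line to line and does not depend on the sample size or on the Monte-Carlo budgets.

\begin{theorem}\label{th_rate}
Under Assumption \ref{as_rate}, the four estimators satisfy
\[
\E\big[(\widehat W_u-W_u)^2\big]\leq C\left(\frac1N+\frac{1}{N^{2/|v|}}+\frac{1}{N_u}\right).
\]
\end{theorem}

Since $\min(1,2/|v|)\geq1/|v|$, Markov's inequality gives the following weaker bound.

\begin{corol}\label{cor_rate}
Under Assumption \ref{as_rate}, for every $\varepsilon>0$,
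\[
\PP\big(|\widehat W_u-W_u|>\varepsilon\big)\leq\frac{C}{\varepsilon^2}\left(\frac{1}{N^{1/|v|}}+\frac1{N_u}\right).
\]
In particular, $\widehat W_u-W_u=O_p(N^{-1/(2|v|)})$ if $N_u\geq cN^{1/|v|}$ for some $c>0$.
\end{corol}

With $|v|=p-|u|$, this contains Theorem 2 and Corollary 1 of \cite{BBD}. With $|v|=|u|$, it contains their Theorem 4 and Corollary 2. Theorem \ref{th_rate} removes their arbitrarily small loss in the exponent, and doubles the exponent when $|v|\geq2$.

\subsection{Convergence of the Shapley effect estimators}

Given a budget $N_{tot}$, two aggregation procedures are considered in \cite{BBD}. The subset procedure substitutes $\widehat W_u$ for $W_u$ in \eqref{eq_shapley}, where $N_u$ is the integer nearest to $N_{tot}/\big(N_I(p-1)\binom{p}{|u|}\big)$; we take $N_{tot}$ large enough for all the $N_u$ to be positive. The random-permutation procedure draws $M=N_{tot}/(N_I(p-1))$ independent uniform orderings of $[1:p]$. If $u_m$ is the set of predecessors of $i$ in the $m$-th one, it returns
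\begin{equation}\label{eq_perm}
\widehat\eta_i:=\frac{1}{M\V(Y)}\sum_{m=1}^M\big(\widehat W_{u_m\cup\{i\}}(m)-\widehat W_{u_m}(m)\big).
\end{equation}
Here $\widehat W_u(m)$ is \eqref{eq_estimator} with $N_u=1$, the index being drawn anew for each $m$. Both procedures use the exact values of $W_\emptyset$ and $W_{[1:p]}$.

\begin{prop}\label{prop_shapley}
If the hypotheses of Theorem \ref{th_consistency} hold for every $\emptyset\varsubsetneq u\varsubsetneq[1:p]$, then, for both procedures, $\widehat\eta_i\to\eta_i$ in $L^2$ as $N$ and $N_{tot}$ tend to $+\infty$. Under Assumption \ref{as_rate},
\[
\E\big[(\widehat\eta_i-\eta_i)^2\big]\leq C\big(N^{-1}+N^{-2/(p-1)}+N_{tot}^{-1}\big).
\]
\end{prop}

This is the corrected form of Proposition 8 of \cite{BBD}, completed by a rate.

\section{Conclusion}\label{sec_conclusion}

Apart from Monte-Carlo terms, the error of the estimators of \cite{BBD} is controlled by two quantities: the probability that two observations share a neighbour, and the change of the conditional model between an observation and its neighbours. Bounding them gave the consistency and an improved rate by the same argument. We also saw that functional inputs require more regularity than real-valued or categorical ones. As in \cite{BBD}, the function $f$ was bounded throughout, so the linear Gaussian model remains outside the scope of these theorems.

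\appendix

\section{Proofs for the four estimators: Theorems \ref{th_consistency} and \ref{th_rate}}\label{app_main}

Both theorems are in the setting of Assumption \ref{as_density} with $f$ bounded, and by homogeneity we may assume $|f|\leq1$. On $[-1,1]^{N_I}$, each function $\phi$ takes its values in an interval of length $2$ and is $2$-Lipschitz in each variable. For the empirical variance, this is because $0\leq\phi\leq N_I/(N_I-1)$ and $|\partial_i\phi|=2|y_i-\bar y|/(N_I-1)\leq4/N_I$. A random variable with values in such an interval has variance at most $1$.

Let $K_l:=\{k(l,1),\dots,k(l,N_I)\}$ and $R_l:=d(Z_l,Z_{k(l,N_I)})$. By definition,
\begin{equation}\label{eq_radius}
\text{fewer than $N_I$ indices $n\in[1:N]$ satisfy }d(Z_l,Z_n)<R_l.
\end{equation}
By symmetry, the distribution of $(Z_l,Z_{k(l,i)})$ does not depend on $l$. Let $q_z(t):=f_\bX(z,t)/f_Z(z)$ be the conditional density of $T$, with $q_z:=0$ on the $\PP_Z$-null set where $f_Z\in\{0,+\infty\}$. With $\theta:=0$ for ``mix'' and $\theta:=1$ for ``knn'', define
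\begin{align*}
\pi_N&:=\PP\big(0<d(Z_1,Z_2)\leq2R_1\big),\\
\rho(z,z')&:=\int\Big[\big(q_z(t)-q_{z'}(t)\big)_++\theta\,|f(z,t)-f(z',t)|\,q_z(t)\Big]\mathrm{d}t.
\end{align*}

\begin{lm}\label{lm_main}
Writing $\|\cdot\|_2$ for the norm of $L^2(\PP)$, we have
\[
\|\widehat W_u-W_u\|_2\leq\frac{1}{\sqrt{N_u}}+\frac{N_I+2}{\sqrt N}+\sqrt{2\pi_N}+2\sum_{i=1}^{N_I}\|\rho(Z_1,Z_{k(1,i)})\|_2.
\]
\end{lm}

\begin{proof}
Let $\cG$ be generated by the $Z_n$ and the $k(l,i)$. Given $\cG$, the $T_n$ are independent with densities $q_{Z_n}$. Put $m_l:=\E(\Phi_l|\cG)$ and
\begin{equation}\label{eq_g}
g(z):=\int\phi\big(f(z,t_1),\dots,f(z,t_{N_I})\big)\prod_{i=1}^{N_I}q_z(t_i)\,\mathrm{d}t_i.
\end{equation}
Thus $g(z)$ is $\V(Y|Z=z)$ or $\E(Y|Z=z)^2-\E(Y)^2$, and $\E(g(Z))=W_u$. Let $\bar\Phi$, $\bar m$ and $\bar g$ be the averages of $\Phi_l$, $m_l$ and $g(Z_l)$ over $l\in[1:N]$. We bound the four terms of
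\[
\widehat W_u-W_u=(\widehat W_u-\bar\Phi)+(\bar\Phi-\bar m)+(\bar m-\bar g)+(\bar g-W_u).
\]

\emph{First and last terms.} Given $(\Phi_l)_l$, the first term is the error of a mean of $N_u$ uniform draws, with or without replacement, so its norm is at most $N_u^{-1/2}$. The last term is the error of a mean of $N$ i.i.d. variables, so its norm is at most $N^{-1/2}$.

\emph{Second term.} Given $\cG$, the covariance of $\Phi_l$ and $\Phi_{l'}$ is at most $1$, and it vanishes when $K_l$ and $K_{l'}$ are disjoint. Hence
\[
\|\bar\Phi-\bar m\|_2^2\leq\frac1{N^2}\sum_{l,l'}\PP(K_l\cap K_{l'}\neq\emptyset)\leq2\pi_N+\frac{1+N_I^2}{N}.
\]
Indeed, if $Z_l\neq Z_{l'}$, a shared neighbour forces $0<d(Z_l,Z_{l'})\leq2\max(R_l,R_{l'})$, which has probability at most $2\pi_N$. For the other pairs, condition on $(Z_n)_n$, fix $l$, and let $a$ be the number of indices $l'$ with $Z_{l'}=Z_l$. If $a<N_I$, they contribute less than $N_I$ to the sum. If $a\geq N_I$, then for each such $l'\neq l$, each $k(l',i)$ falls in $K_l$ with probability $N_I/a$, so they contribute at most $1+a\cdot N_I^2/a$.

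\emph{Third term.} Let $z=Z_l$ and $z_i=Z_{k(l,i)}$. One obtains $m_l$ from \eqref{eq_g} by replacing each $q_z(t_i)$ by $q_{z_i}(t_i)$ and, for ``knn'', each $f(z,t_i)$ by $f(z_i,t_i)$. Replace the values of $f$ first. By the Lipschitz property of $\phi$, the $i$-th replacement costs at most $2\theta\int|f(z,t)-f(z_i,t)|q_z(t)\,\mathrm{d}t$. Then replace the densities one at a time. The $i$-th replacement costs at most $2\int(q_z-q_{z_i})_+\,\mathrm{d}t$, because $\phi$ ranges in an interval of length $2$ and the positive and negative parts of $q_z-q_{z_i}$ have the same mass. Therefore
\[
|m_l-g(Z_l)|\leq2\sum_{i=1}^{N_I}\rho(Z_l,Z_{k(l,i)}),
\]
and the triangle inequality in $L^2$ finishes the proof.
\end{proof}

\subsection{Consistency: Theorem \ref{th_consistency}}

We regard the samples as initial segments of one i.i.d. sequence. By separability, $Z_1$ a.s. lies in the support of $\PP_Z$, so that every ball around it contains infinitely many $Z_n$. Hence $R_1\to0$ a.s., and $\pi_N\to0$ by dominated convergence.

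Let $Z':=Z_{k(1,i)}$. By Lemma \ref{lm_main} and since $\rho\leq3$, it remains to prove that $\E(\rho(Z_1,Z'))\to0$. This is an integral against the finite measure $\PP\otimes\mathrm{d}t$, whose integrand is dominated by the integrable function $3q_{Z_1}(t)$. It is thus enough that the integrand tends to $0$ in measure.

Under Assumption \ref{as_neighbour}, let $h$ be a real Borel function on $\cX_v$, let $\varepsilon>0$ and put $A_j:=\{j\varepsilon\leq h<(j+1)\varepsilon\}$. Then
\[
\PP\big(|h(Z')-h(Z_1)|>\varepsilon\big)\leq\sum_{j\in\mathbb Z}\PP(Z_1\in A_j,\ Z'\notin A_j)\longrightarrow0,
\]
since the series is dominated by $\sum_j\PP(Z_1\in A_j)=1$. For each $t$, apply this to $h(z)=q_z(t)$ and $h(z)=f(z,t)$: the integrand tends to $0$ in probability for each $t$, hence in measure.

Under Assumption \ref{as_continuous}, note that the integrand vanishes where $q_{Z_1}(t)=0$. Almost everywhere else, the map $(z,t)\mapsto q_z(t)$ is continuous at $(Z_1,t)$, and so is $f$ if $\theta=1$. As $Z'\to Z_1$ a.s., the integrand tends to $0$ almost everywhere. \qed

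\subsection{Rate of convergence: Theorem \ref{th_rate}}

No point of $\R^{|v|}$ belongs to $N_I$ of the open balls $B(Z_l,R_l/2)$. Otherwise, if $l$ indexes the largest of them, their $N_I$ centres would be at distance less than $R_l$ from $Z_l$, contradicting \eqref{eq_radius}. All the balls lie in a fixed bounded set, so summing their volumes gives $\sum_lR_l^{|v|}\leq C$. By symmetry,
\begin{equation}\label{eq_volume}
\E\big(R_1^{|v|}\big)\leq C/N.
\end{equation}

The function $f_Z$ is Lipschitz and bounded, and it is a.s. bounded below by a positive constant at the observations. Since $f$ and $f_\bX$ are also Lipschitz and bounded, we get $\rho(Z_1,Z_{k(1,i)})\leq CR_1$ a.s. With $r:=\max(2,|v|)$, the boundedness of $R_1$ and \eqref{eq_volume} yield
\[
\|\rho(Z_1,Z_{k(1,i)})\|_2\leq C\,\E(R_1^r)^{1/r}\leq CN^{-1/r}.
\]

To bound $\pi_N$, we may assume $N>N_I$. Let $R_1'\geq R_1$ be the radius computed after deleting $Z_2$ from the sample. The variable $Z_2$ has a bounded density and is independent of $(Z_1,R_1')$. By \eqref{eq_volume} for $N-1$ observations,
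\[
\pi_N\leq\PP\big(d(Z_1,Z_2)\leq2R_1'\big)\leq C\,\E\big((R_1')^{|v|}\big)\leq C/N.
\]
Inserting these two bounds in Lemma \ref{lm_main} proves the theorem. \qed

\section{Remaining proofs}\label{app_other}

The estimators are uniformly bounded, so their consistency implies $\E(\widehat W_u)\to W_u$. We use this in the first two proofs.

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop_exact}}
\begin{proof}
Let $\delta_N:=\PP(Z_1\in A,\ Z_{k(1,i)}\notin A)$, which is zero for $i=1$.

1. Take $f(z,t)=\one_A(z)$. For Pick-and-Freeze and $i=2$, we have $V_u-\E(\widehat W_u)=\delta_N$. For double Monte-Carlo, we have $E_u=0$ and $\E(\widehat W_u)\geq\delta_N/N_I$, since a non-constant vector of $\{0,1\}^{N_I}$ has empirical variance at least $1/N_I$. In both cases, consistency forces $\delta_N\to0$.

2. Fixing the discrete coordinates splits $\cX_v$ into countably many open pieces, each isometric to a subset of a finite-dimensional normed space. By dominated convergence, we may assume that $A$ lies in one piece $D$. Cover the unit sphere of the normed space by $\gamma$ sets of diameter less than $1$. If two non-zero vectors with $\|x\|\leq\|y\|$ have their directions in the same set, then
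\[
\|y-x\|\leq(\|y\|-\|x\|)+\|x\|\,\Big\|\frac{y}{\|y\|}-\frac{x}{\|x\|}\Big\|<\|y\|.
\]
It follows that an index $n$ with $Z_n\in D$ belongs to $K_l$ for at most $\gamma N_I$ indices $l$ with $Z_l\in D\setminus\{Z_n\}$. Otherwise, $N_I$ of the vectors $Z_l-Z_n$ would have their directions in the same set, and the longest one would contradict \eqref{eq_radius}, as $\|Z_l-Z_n\|\leq R_l$.

Given $\varepsilon>0$, choose an open set $G$ with $A\subset G\subset D$ and $\PP_Z(G\setminus A)\leq\varepsilon$. Since $R_1\to0$ a.s., $\PP(Z_1\in A,\ Z_{k(1,i)}\notin G)\to0$. By symmetry and the count above,
\[
\PP(Z_1\in A,\ Z_{k(1,i)}\in G\setminus A)\leq\frac{\gamma N_I}{N}\,\E\big(\#\{n:Z_n\in G\setminus A\}\big)\leq\gamma N_I\varepsilon.
\]
Hence $\delta_N\to0$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop_counter}}
\begin{proof}
Let $\cX_1$ be the set of finite or infinite words whose $j$-th letter belongs to $[1:4^j]$. Take an orthonormal family $(e_w)$ indexed by the non-empty finite words, and identify $z$ with $\sum_w2^{-|w|/2}e_w$, where $w$ ranges over the non-empty finite prefixes of $z$ and $|w|$ is the length of $w$. Thus $d(z,z')^2$ is the sum of the $2^{-|w|}$ over the prefixes of exactly one of $z$ and $z'$. The space $\cX_1$ is compact by diagonal extraction. Its finite words are isolated, so the set $A$ of infinite words is closed.

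Let $X_1$ have independent uniform letters and an independent length, which is infinite with probability $1/2$ and equal to $j\geq1$ with probability $2^{-j-1}$. Let $b_j:=4^{1+\dots+j}$ be the number of words of length $j$. We take $N=3^jb_j$ and let $j\to+\infty$.

Condition on $Z_1=z\in A$, and let $z^j$ be the prefix of $z$ of length $j$. The probability that another observation begins with $z^{j+1}$ is at most $N/b_{j+1}\to0$. Among the words which do not begin with $z^{j+1}$, the unique closest one to $z$ is $z^j$. The number of observations equal to $z^j$ is binomial with mean $(N-1)2^{-j-1}/b_j\to+\infty$. So, with probability tending to one, $Z_{k(1,i)}=z^j$ for $2\leq i\leq N_I$. If instead $Z_1\notin A$, then $Z_1$ is isolated and its neighbours are eventually equal to it. Therefore
\begin{equation}\label{eq_preiss}
\PP(Z_1\in A)=\tfrac12\qquad\text{and}\qquad\PP(Z_{k(1,i)}\in A)\longrightarrow0\quad(2\leq i\leq N_I).
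\end{equation}

1. Let $X_2$ be an independent uniform sign, $\mu=\PP_\bX$, $f_\bX=1$ and $f(z,t)=\one_A(z)$. By \eqref{eq_preiss}, $\delta_N\to1/2$ for $i=2$ in the first part of the previous proof, so neither ``knn'' estimator is consistent.

2. Let $X_2=1$ if $X_1\in A$, and let $X_2$ be an independent uniform sign otherwise. Take $\mu_1=(\one_A+\frac12\one_{A^c})\PP_{X_1}$ and let $\mu_2$ be the counting measure. Then $f_\bX$ vanishes on the closed $\PP_\bX$-null set $A\times\{-1\}$ and equals $1$ elsewhere, so it is bounded and $\PP_\bX$-a.e. continuous. Take $f(z,t)=t$, for which ``mix'' and ``knn'' coincide. We have $\E(Y|X_1)=\one_A(X_1)$, whence $\E(Y)=1/2$, $E_{\{2\}}=1/2$ and $V_{\{1\}}=1/4$. For $i<i'$, conditioning on $\cG$ and using \eqref{eq_preiss} gives
\[
\E(Y_{l,i}Y_{l,i'})=\PP(Z_{k(l,i)}\in A,\ Z_{k(l,i')}\in A)\leq\PP(Z_{k(1,i')}\in A)\longrightarrow0.
\]
The empirical variance of a vector of signs $y$ is the average of $1-y_iy_{i'}$ over $i<i'$. So the mean of the double Monte-Carlo estimator tends to $1\neq E_{\{2\}}$, and the mean of the Pick-and-Freeze estimator tends to $-1/4\neq V_{\{1\}}$.
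\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop_shapley}}
\begin{proof}
For the subset procedure, $\widehat\eta_i-\eta_i$ is a fixed linear combination of the errors $\widehat W_u-W_u$. Since $N_u\geq N_{tot}/C$ and $|v|\leq p-1$, Theorems \ref{th_consistency} and \ref{th_rate} give the result.

For the random-permutation procedure, condition on the sample and on all the neighbours. The $M$ summands of \eqref{eq_perm} are then i.i.d. and bounded, so $\widehat\eta_i$ is within $CM^{-1/2}$ of its conditional mean in $L^2$. As $\PP(u_m=u)=p^{-1}\binom{p-1}{|u|}^{-1}$ for $u\subset-\{i\}$, this conditional mean is \eqref{eq_shapley} with each unknown $W_u$ replaced by the corresponding average $\bar\Phi$. Now $\bar\Phi$ is the estimator \eqref{eq_estimator} with $N_u=N$ draws without replacement, so Theorems \ref{th_consistency} and \ref{th_rate} apply again.
\end{proof}

\begin{thebibliography}{DGLW18}

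\bibitem[AC21]{AC} M.~Azadkia and S.~Chatterjee. A simple measure of conditional dependence. \emph{Annals of Statistics}, 49(6):3070--3102, 2021.

\bibitem[BBD20]{BBD} B.~Broto, F.~Bachoc and M.~Depecker. Variance reduction for estimation of Shapley effects and adaptation to unknown input distribution. \emph{SIAM/ASA Journal on Uncertainty Quantification}, 8(2):693--716, 2020. arXiv:1812.09168.

\bibitem[BD15]{BD} G.~Biau and L.~Devroye. \emph{Lectures on the Nearest Neighbor Method}. Springer, 2015.

\bibitem[CG06]{CG} F.~C\'erou and A.~Guyader. Nearest neighbor classification in infinite dimension. \emph{ESAIM: Probability and Statistics}, 10:340--355, 2006.

\bibitem[CH67]{CH} T.~Cover and P.~Hart. Nearest neighbor pattern classification. \emph{IEEE Transactions on Information Theory}, 13(1):21--27, 1967.

\bibitem[CHC26]{CHC} Y.~Chen, S.~He and X.~Chen. Directional dependence in metric spaces: measuring strength and quantifying uncertainty. arXiv:2612.11143, 2026.

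\bibitem[CNB26]{CNB} A.~Chatterjee, Z.~Niu and B.~B.~Bhattacharya. Conditional mean independence, global sensitivity analysis, and variable screening using nearest neighbor graphs. arXiv:2607.04692, 2026.

\bibitem[DGLW18]{DGLW} L.~Devroye, L.~Gy\"orfi, G.~Lugosi and H.~Walk. A nearest neighbor estimate of the residual variance. \emph{Electronic Journal of Statistics}, 12(1):1752--1778, 2018.

\bibitem[HS24]{HS} S.~H\"ormann and D.~Strenger. Azadkia--Chatterjee's dependence coefficient for infinite dimensional data. arXiv:2405.07732, 2024.

\bibitem[KSW17]{KSW} A.~Kontorovich, S.~Sabato and R.~Weiss. Nearest-neighbor sample compression: efficiency, consistency, infinite dimensions. arXiv:1705.08184, 2017.

\bibitem[LLC08]{LLC} E.~Liiti\"ainen, A.~Lendasse and F.~Corona. Bounds on the mean power-weighted nearest neighbour distance. \emph{Proceedings of the Royal Society A}, 464(2097):2293--2301, 2008.

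\bibitem[Owe14]{Owen} A.~B.~Owen. Sobol' indices and Shapley value. \emph{SIAM/ASA Journal on Uncertainty Quantification}, 2(1):245--251, 2014.

\bibitem[Pre79]{Preiss} D.~Preiss. Invalid Vitali theorems. In \emph{Abstracta, 7th Winter School on Abstract Analysis}, pages 58--60, 1979.

\bibitem[SNS16]{SNS} E.~Song, B.~L.~Nelson and J.~Staum. Shapley effects for global sensitivity analysis: theory and computation. \emph{SIAM/ASA Journal on Uncertainty Quantification}, 4(1):1060--1083, 2016.

\bibitem[Sto77]{Stone} C.~J.~Stone. Consistent nonparametric regression. \emph{Annals of Statistics}, 5(4):595--620, 1977.

\end{thebibliography}

\end{document}
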